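\documentclass[10pt,oneside,leqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand\C{{\mathbb C}}
\newcommand\R{{\mathbb R}}
\newcommand\Z{{\mathbb Z}}
\newcommand\db{{\bar{\partial}}}

\begin{document}
\title[Balanced manifolds and Fr\"olicher differentials]{Balanced manifolds in every
dimension: Fr\"olicher differentials and deformation limits}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For every $n\geq 3$ we determine which differentials of the Fr\"olicher spectral sequence
can be non-zero on a compact complex $n$-fold, and we realize each of them on a balanced
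$n$-fold. In particular, for $r\geq2$ the lowest dimension in which $d_r\neq0$ occurs is
$r+1$. We also show that a deformation limit of balanced manifolds can fail to be
$E_r$-strongly Gauduchon for every $r$, and that the balanced and strongly Gauduchon
properties are not closed among simply connected manifolds.
\end{abstract}

\maketitle

\section{Introduction}

\noindent
Let $X$ be a compact connected complex manifold of complex dimension $n$. The filtration of
its de Rham complex by holomorphic degree defines the \emph{Fr\"olicher spectral sequence},
which starts at Dolbeault cohomology and has differentials
$$
d_r^{p,q}\colon E_r^{p,q}(X)\longrightarrow E_r^{p+r,q-r+1}(X),\qquad r\geq1.
$$
They all vanish when $X$ is K\"ahler, and one would like to know what remains of this fact
under weaker metric conditions. A Hermitian metric $\Omega$ is \emph{balanced} if
$d\Omega^{n-1}=0$, \emph{strongly Gauduchon} (sG) if $\partial\Omega^{n-1}$ is $\db$-exact,
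and \emph{Gauduchon} if $\partial\db\Omega^{n-1}=0$.

Ceballos, Otal, Ugarte and Villacampa \cite{COUV} classified the invariant complex structures
on nilmanifolds of real dimension six and drew two main conclusions. First, they described
the Fr\"olicher sequence of these threefolds \cite[Theorem 4.1]{COUV}; the case they had to
exclude is now covered by \cite{FRR,HST}. They found that an sG metric forces $E_2=E_\infty$,
and asked whether this holds for all threefolds \cite[Theorem 5.6 and Question 5.7]{COUV}.
Second, they found a family of balanced nilmanifolds whose limit is not sG
\cite[Theorem 5.9]{COUV}. This paper concerns these two conclusions, for arbitrary compact
complex manifolds and in every dimension.

Several balanced manifolds with late degeneration are known. Bigalke and Rollenske \cite{BR}
obtained $d_r\neq0$ on a nilmanifold of complex dimension $4r-2$, which is balanced by
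\cite{ST}. An earlier example of Cordero, Fern\'andez and Gray \cite{CFG} has
$E_3\neq E_\infty$ in dimension $6$, and Latorre, Ugarte and Villacampa \cite{LUV} gave
balanced fourfolds with $d_2\neq0$. Examples with further properties appear in \cite{KS,LU}.
Maschio \cite{Ma} found small deformations of the Nakamura threefold with
$E_2\neq E_\infty$. Since the sG property is open (see \cite{Po1}), his examples already imply
a negative answer to the question of \cite{COUV}. For large $n$, however, the nilmanifolds
of \cite{BR} only reach a page close to $n/4$, while the general bound is $E_n=E_\infty$.
Stelzig \cite{St2} raised the problem of constructing $n$-folds with a non-zero differential
on page $n-1$ starting in bidegree $(0,n-2)$ or $(0,n-1)$. We know of no earlier solution for
$n\geq4$, even without a metric condition.

Our main result closes this gap. We prove that \emph{for $n\geq3$ there is a compact balanced
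$n$-fold with $d_r^{p,q}\neq0$ if and only if $(p,q)$ and $(p+r,q-r+1)$ lie in the square
$[0,n]^2$ and neither of them is a corner}. The remaining differentials vanish on every
compact complex $n$-fold. Thus a balanced metric never forces an individual differential to
vanish, the dimension $4r-2$ drops to the optimal value $r+1$, and Stelzig's problem is solved
in both bidegrees. A realization theorem of a similar form for projective varieties in
positive characteristic is due to Cheng \cite{Ch}.

Regarding deformation limits, Fino, Otal and Ugarte \cite{FOU} showed that a limit of balanced
$\partial\db$-manifolds need not be balanced. Popovici \cite{Po2} introduced the $E_r$-sG
conditions, which weaken the sG condition as $r$ grows, and proved that a limit of
$\partial\db$-manifolds satisfies one of them. The limit in \cite{COUV} is $E_2$-sG. We show
that \emph{a limit of balanced manifolds may satisfy none of these conditions}, even when all
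the other fibres are biholomorphic. We also give a simply connected family of balanced
manifolds whose limit is not sG.

The material is arranged in three further sections. Section~\ref{constructions} contains two
constructions: deformations of solvmanifolds, which give every possible differential in odd
dimension (Proposition~\ref{odd}), and elliptic bundles over products of curves, which give
the page $n-1$ for all $n\geq4$ (Proposition~\ref{extremal}). In Section~\ref{classification}
they are combined into the main result, Theorem~\ref{main}. There we also deduce that
degeneration at $E_r$ is not an open property for any $r\geq2$. Deformation limits are treated
in Section~\ref{limits} (Theorem~\ref{nonclosed}).

\section{Non-zero differentials on balanced manifolds}\label{constructions}

\noindent
We write $A(X)$ for the algebra of complex-valued forms and
$F^pA(X)=\bigoplus_{a\geq p}A^{a,b}(X)$. Throughout, $T=\C/\Z[i]$ and $\Delta$ is the unit
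disc. A filtered subcomplex is a \emph{retract} if there is a projection onto it that commutes
with $d$ and preserves $F$.

\begin{lemma}\label{criterion}
Let $(A,d)$ be a complex with a finite decreasing filtration $F$. Then $d_r^{p,q}\neq0$ if and
only if there is $x\in F^pA^{p+q}$ with
\begin{equation}\label{crit}
dx\in F^{p+r},\qquad dx\notin F^{p+r+1}+d(F^{p+1}).
\end{equation}
In particular, if $d_r^{p,q}\neq0$ on a retract of $A$, then $d_r^{p,q}\neq0$ on $A$.
\end{lemma}

\begin{proof}
Put $Z_r^p=F^p\cap d^{-1}(F^{p+r})$, so that
$E_r^p=Z_r^p/(Z_{r-1}^{p+1}+dZ_{r-1}^{p-r+1})$. For $x\in Z_r^p$, the equality $d_r[x]=0$
means that $dx=z+dx'$ with $z\in Z_{r-1}^{p+r+1}$ and $x'\in Z_{r-1}^{p+1}$. It is enough to
require $z\in F^{p+r+1}$ and $x'\in F^{p+1}$, since then $dz=0$ and $dx'\in F^{p+r}$. The last
assertion follows by applying the projection to such an equality.
\end{proof}

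We use Serre duality on all pages \cite{Mil,St1}: on a compact complex $n$-fold,
\begin{equation}\label{serre}
\operatorname{rank}d_r^{p,q}=\operatorname{rank}d_r^{\,n-p-r,\;n-q+r-1}.
\end{equation}
We also use two facts from \cite{Mic}. Every positive definite $(n-1,n-1)$-form is the
$(n-1)$-th power of a Hermitian metric, and a product of balanced manifolds is balanced.

\begin{definition}
A triple of integers $(r,p,q)$ with $r\geq1$ is \emph{$n$-admissible} if $(p,q)$ and
$(p+r,q-r+1)$ belong to $[0,n]^2$ and neither is a corner of this square.
\end{definition}

The symmetry in \eqref{serre} preserves admissibility. The next restriction is well known.

\begin{lemma}\label{necessary}
If $d_r^{p,q}\neq0$ on a compact complex $n$-fold, then $(r,p,q)$ is $n$-admissible. Every
$n$-admissible triple has $r\leq n-1$.
\end{lemma}

\begin{proof}
The only corners that can be a source are $(0,0)$ and $(0,n)$, and the only ones that can be a
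target are $(n,n)$ and $(n,0)$. Holomorphic functions are constant, which excludes $(0,0)$.
If $dx$ has type $(n,0)$, then $\int_X dx\wedge d\bar x=0$ forces $dx=0$, which excludes
$(n,0)$. The other two corners are excluded by \eqref{serre}. Finally, if $r\geq n$ and both
points lie in the square, then the source is $(0,n)$ or the target is $(n,0)$.
\end{proof}

\subsection{Solvmanifolds in the odd-dimensional case}

\noindent
Let $n=2l+1\geq3$. We deform a higher-dimensional version of the Nakamura manifold. For $l=1$,
deformations of this kind go back to \cite{Na}, and their Fr\"olicher sequence was studied in
\cite{Ma}.

Put $m_a=l^2+a$ and $m_{l+a}=-m_a$ for $1\leq a\leq l$. If $l\geq2$, let $\sigma$ be the
permutation $(1\,\cdots\,l)(l+1\,\cdots\,2l)$, and if $l=1$ let $\sigma=(1\,2)$. In both cases
$$
\delta_a=m_{\sigma(a)}-m_a\neq0\qquad\text{for all }a.
$$
Let $G=\C\ltimes\C^{2l}$, where $z\in\C$ multiplies the coordinate $w_a$ by $e^{-m_az}$. Set
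$\varepsilon=(3+\sqrt5)/2$. The two real embeddings of $\Z[\varepsilon]$ identify it with a
lattice $L_0\subset\R^2$ invariant under $\operatorname{diag}(\varepsilon,\varepsilon^{-1})$.
Placing a copy of $L_0+iL_0$ in each plane $(w_a,w_{l+a})$, we get a cocompact lattice
$$
\Gamma=(\Z\log\varepsilon+2\pi i\Z)\ltimes(L_0+iL_0)^l\subset G.
$$
The first factor acts by real matrices. Hence $dz$, $d\bar z$ and
$$
\omega^a=e^{m_az}\,dw_a,\qquad \eta^a=e^{m_{\sigma(a)}z}\,d\bar w_{\sigma(a)},
\qquad 1\leq a\leq 2l,
$$
descend to a complex coframe on $M=\Gamma\backslash G$, with
\begin{equation}\label{structure}
d\omega^a=m_a\,dz\wedge\omega^a,\qquad d\eta^a=m_{\sigma(a)}\,dz\wedge\eta^a.
\end{equation}
For $t\in\Delta^{2l}$ put $\omega_t^a=\omega^a+t_a\eta^a$.

\begin{lemma}\label{family}
The forms $dz,\omega_t^1,\ldots,\omega_t^{2l}$ span the $(1,0)$-forms of a complex structure
$J_t$ on $M$. The manifolds $X_t=(M,J_t)$ form a holomorphic family, and each of them is
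balanced and has holomorphically trivial canonical bundle.
\end{lemma}

\begin{proof}
The form $\eta^a$ is the conjugate of $\omega^{\sigma(a)}$ times a function of modulus one.
As $|t_a|<1$, the given forms and their conjugates are pointwise independent. By
\eqref{structure}, the ideal generated by $dz$, the $\omega^a_t$ and the $dt_a$ on
$M\times\Delta^{2l}$ is closed under $d$. This gives integrability and the holomorphic family.
The $(n,0)$-form $dz\wedge\omega_t^1\wedge\cdots\wedge\omega_t^{2l}$ is closed and nowhere
zero.

Let $\Theta=i\sum_a\omega_t^a\wedge\overline{\omega_t^a}$ and
$V=\prod_a(i\,dw_a\wedge d\bar w_a)$; the latter descends to $M$ because $\sum m_a=0$. The
form $\Theta$ involves only the $dw_a$ and $d\bar w_a$, with coefficients depending on
$z,\bar z$. So $V$ is a nowhere vanishing real multiple of $\Theta^{2l}$, and the factor is
positive by continuity in $t$. Therefore $V+i\,dz\wedge d\bar z\wedge\Theta^{2l-1}$ is a
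closed positive definite $(n-1,n-1)$-form.
\end{proof}

\begin{proposition}\label{odd}
For every $n$-admissible triple $(r,p,q)$ there are $t$ arbitrarily close to $0$ such that
$d_r^{p,q}\neq0$ on $X_t$.
\end{proposition}

\begin{proof}
Let $B\subset A(X_t)$ be the exterior algebra over $\C$ generated by
$dz,d\bar z,\omega^a,\eta^a$. We first show that $B$ is a retract, by the symmetrization
argument of \cite{Be}. Define a projection by replacing each coefficient of a form in this
coframe with its mean value for the volume form $i\,dz\wedge d\bar z\wedge V$, which lies in
$B$. All $(2n-1)$-forms in $B$ are closed, by \eqref{structure} and $\sum m_a=0$. So the dual
vector fields are divergence free, and the projection commutes with $d$. It preserves $F^p$,
because $F^p$ is spanned over $C^\infty(M)$ by the monomials in
$dz,\omega_t^a,d\bar z,\eta^a$ that have at least $p$ factors among $dz,\omega_t^a$.

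By \eqref{serre} we may assume $p+q\leq2l$. Put $\epsilon=1$ if $p+q=2l$ and $\epsilon=0$
otherwise, and let $j=p+q-\epsilon$. Since the source is not $(0,0)$, we have
$1\leq j\leq2l-1$. Since the target is not $(n,0)$, we have $q-r+1-\epsilon\geq0$. Choose a
partition
$$
\{1,\ldots,j\}=R\sqcup P\sqcup Q,\qquad |R|=r-1,\quad|P|=p,\quad|Q|=q-r+1-\epsilon,
$$
and take any $t$ with $t_a\neq0$ for $a\in R$ and $t_a=0$ for $a\in P\cup Q$. Consider
$$
y=\bigwedge_{a\in R}\omega_t^a\wedge\bigwedge_{a\in P}\omega^a\wedge
\bigwedge_{a\in Q}\eta^a\wedge(d\bar z)^{\epsilon}=\sum_{I\subset R}t^I\,y_I .
$$
Here $t^I=\prod_{a\in I}t_a$, and $y_I$ is obtained from $y$ by replacing $\omega_t^a$ with
$\eta^a$ for $a\in I$ and with $\omega^a$ for $a\in R\setminus I$. By \eqref{structure},
$$
dy_I=\nu_I\,dz\wedge y_I,\qquad\text{where }\ \nu_I=\nu_\emptyset+\sum_{a\in I}\delta_a
$$
is a sum of $j$ terms, the $a$-th one being $m_a$ or $m_{\sigma(a)}$. If $l=1$, then
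$\nu_I=\pm2$. If $l\geq2$, then $\nu_I>0$. This is clear for $j\leq l$, and for $j>l$ we have
$\nu_I\geq l(l^2+1)-(l-1)(l^2+l)=2l$.

Let $W$ be the span of the $y_I$. The projection of $B$ onto $W\oplus(dz\wedge W)$ along the
remaining monomials commutes with $d$. The substitution $\omega^a\mapsto\omega_t^a$ preserves
the degree in each pair $(\omega^a,\eta^a)$ and is trivial for $a\in P\cup Q$. So the same
projection is obtained from the monomials in $dz,\omega_t^a,d\bar z,\eta^a$, and it preserves
$F$. Thus $W\oplus(dz\wedge W)$ is a retract.

In this retract $W\subset F^p$, the map $d\colon W\to dz\wedge W$ is bijective, and
$F^{p+r+1}=0$. The element $x=\sum_I t^I\nu_I^{-1}y_I$ satisfies $dx=dz\wedge y\in F^{p+r}$.
Hence \eqref{crit} holds as soon as $x\notin F^{p+1}$. Writing
$\omega^a=\omega_t^a-t_a\eta^a$, we find
$$
x\equiv t^R\,\Sigma\;y_R\pmod{F^{p+1}},\qquad
\Sigma=\sum_{I\subset R}\frac{(-1)^{|R\setminus I|}}{\nu_I},
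$$
and $y_R\notin F^{p+1}$. It remains to see that $\Sigma\neq0$. For $l=1$ we get
$\Sigma=\pm\frac12$ if $R=\emptyset$ and $\Sigma=-1$ if $R=\{1\}$. For $l\geq2$ the positivity
of the $\nu_I$ gives
$$
\Sigma=\int_0^\infty e^{-\nu_\emptyset s}\prod_{a\in R}\bigl(e^{-\delta_as}-1\bigr)\,ds,
$$
and the integrand is real and has no zero for $s>0$.
\end{proof}

\subsection{Elliptic bundles over products of curves}

\noindent
Let $(S,\kappa)$ be a compact K\"ahler manifold of dimension $m$. We write $H=H^*(S,\C)$, with
its Hodge filtration $F$, and use the same letter for a class and its harmonic representative.
By an \emph{elliptic bundle with curvature} $c\in F^1H^2$ we mean a holomorphic principal
$T$-bundle $\pi\colon X\to S$ with a connection form $\theta$ of type $(1,0)$ such that
$d\theta=\pi^*c$. We usually omit $\pi^*$.

Such a bundle exists whenever the periods of $c$ lie in $\Z[i]$. Indeed, the real and
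imaginary parts of $c$ are then the curvatures of connections $\theta_1,\theta_2$ on two
$\R/\Z$-bundles. On their fibre product, declare $\theta=\theta_1+i\theta_2$ and the
$(1,0)$-forms of $S$ to be of type $(1,0)$. This structure is integrable because $c^{0,2}=0$.
The construction and the next lemma are standard, see \cite{GP,GGP}.

\begin{lemma}\label{balanced}
If $c\,\kappa^{m-1}=0$ in $H$, then $X$ is balanced.
\end{lemma}

\begin{proof}
The form $c\wedge\kappa^{m-1}$ is harmonic and exact, so it vanishes. For
$\Omega=\kappa+i\theta\wedge\bar\theta$ we obtain
$d\Omega^m=im\,\kappa^{m-1}\wedge(c\wedge\bar\theta-\theta\wedge\bar c)=0$.
\end{proof}

The following lemma reduces our problem to a computation in the ring $H$. Its proof uses a
finite model of $X$ of the kind introduced by Tanr\'e \cite{Ta}.

\begin{lemma}\label{ring}
Suppose that $u,v\in H^{q-1}$ and $w\in H^{2m-q-1}$ satisfy
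\begin{equation}\label{conditions}
cu+\bar cv\in F^m,\qquad cw=0,\qquad \bar cw\in F^m,\qquad v\,\bar c\,w\neq0.
\end{equation}
Then $d_m^{0,q}\neq0$ on $X$.
\end{lemma}

\begin{proof}
Let $\Lambda$ be the exterior algebra on $\theta,\bar\theta$. Averaging over $T$ shows that
the complex $\Lambda\otimes A(S)$ of $T$-invariant forms is a retract of $A(X)$.

Let $K=\ker\partial\subset A(S)$. By the $\partial\db$-lemma, the inclusion $K\to A(S)$ and
the quotient map $K\to K/\operatorname{im}\partial=H$ are morphisms of differential bigraded
algebras, with $d=0$ on $H$, and both induce isomorphisms in $\db$-cohomology \cite{DGMS,NT}.
The components of $c$ and $\bar c$ are harmonic, so they lie in $K$. We get morphisms of
double complexes
$$
\Lambda\otimes A(S)\longleftarrow\Lambda\otimes K\longrightarrow\Lambda\otimes H,
\qquad d\theta=c,\quad d\bar\theta=\bar c .
$$
Filtering by the degree in $\Lambda$ and using the five lemma, we see that they induce
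isomorphisms on $E_1$, hence on all later pages. So it suffices to check \eqref{crit} in
$\Lambda\otimes H$.

The element $x=\theta u+\bar\theta v$ has degree $q$, and $dx=cu+\bar cv\in F^m$. Define a
linear form $\varphi$ in degree $q+1$ by $\varphi(h)=\int_Shw$ for $h\in H^{q+1}$, and
$\varphi=0$ on all terms containing $\theta$ or $\bar\theta$. It vanishes on $F^{m+1}$ because
$F^{m+1}H=0$. Next,
$$
F^1(\Lambda\otimes H)=F^1H+\theta\bar\theta H+\theta H+\bar\theta F^1H .
$$
The form $\varphi\circ d$ is zero on the first two summands by definition, on the third
because $cw=0$, and on the fourth because $\bar cw\in F^m$. On the other hand,
$\varphi(dx)=\int_Sv\,\bar c\,w\neq0$.
\end{proof}

We now choose $S$. Let $C\subset T\times T$ be a smooth curve in the very ample linear system
$|3(T\times0+0\times T)|$, and let $\alpha,\beta\in H^{1,0}(C)$ be the restrictions of
$dz_1,dz_2$. Their periods lie in $\Z[i]$. The class of $C$ is
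$\frac{3i}{2}(dz_1\wedge d\bar z_1+dz_2\wedge d\bar z_2)$, so in $H^*(C,\C)$ we have
\begin{equation}\label{curve}
\alpha\bar\alpha=\beta\bar\beta=:\tau,\qquad
\alpha\beta=\alpha\bar\beta=\bar\alpha\beta=\bar\alpha\bar\beta=0 .
\end{equation}
Moreover, $\bar\tau=-\tau$ and $i\tau$ is a K\"ahler class.

Fix $k\geq2$ and let $S=C^{k+1}$, with factors numbered $0,1,\ldots,k$. For a class $\gamma$
on $C$, we denote by $\gamma_j$ its pull-back from the $j$-th factor. For $1\leq j\leq k$ put
$$
u_j=\alpha_1\cdots\alpha_{j-1}\,\bar\beta_{j+1}\cdots\bar\beta_k,\qquad s_j=\tau_ju_j,
$$
and let
$$
U=\sum_{j=1}^ku_j,\qquad
b=\sum_{j=1}^k(-1)^{j-1}\tau_j+\sum_{j=1}^{k-1}(-1)^{j-1}\alpha_j\beta_{j+1}.
$$
As in \cite{BR}, this chain of monomials trades antiholomorphic factors for holomorphic ones,
one at a time. There each step uses a new fibre direction. Here the relations \eqref{curve}
allow the single class $b$ to perform all the steps.

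\begin{lemma}\label{chain}
We have $\ bU=s_1$, $\ \bar bu_1=-s_1$, $\ b\bar U=(-1)^k\bar s_k\ $ and
$\ \bar b\bar U=\bar s_1$.
\end{lemma}

\begin{proof}
Clearly $\tau_au_j=0$ for $1\leq a\leq k$, $a\neq j$. By \eqref{curve}, also
$\alpha_au_j=\bar\beta_au_j=0$ for these $a$. The remaining products are
$\alpha_j\beta_{j+1}u_j=s_{j+1}$ for $j<k$ and $\bar\alpha_{j-1}\bar\beta_ju_j=s_{j-1}$ for
$j>1$. With $s_0=s_{k+1}=0$, this gives
$$
bu_j=(-1)^{j-1}(s_j+s_{j+1}),\qquad \bar bu_j=(-1)^j(s_j+s_{j-1}).
$$
In particular $\bar bu_1=-s_1$. Summing over $j$ we get $bU=s_1$ and $\bar bU=(-1)^ks_k$,
whose conjugates are the last two identities.
\end{proof}

\begin{proposition}\label{extremal}
Let $n\geq4$ and $q\in\{n-2,n-1\}$. There is an elliptic bundle over $C^{n-1}$ which is
balanced and satisfies $d_{n-1}^{0,q}\neq0$.
\end{proposition}

\begin{proof}
Take $k=n-2$, so that $m=k+1=n-1$. In each case we give a class $c\in F^1H^2$ with periods in
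$\Z[i]$ and verify \eqref{conditions}. We will use that $\bar s_j=-\tau_j\bar u_j$, that
$\bar s_1$ has type $(k,1)$, and that
\begin{equation}\label{aux}
\alpha_kU=\alpha_ku_k,\qquad\bar\alpha_ku_1=0,\qquad u_1\bar s_1=\pm\tau_1\cdots\tau_k .
\end{equation}
The second equality holds because $k\geq2$.

\smallskip
\emph{The case $q=n-2$.} Let $y=\alpha_0\alpha_ku_k=\pm\alpha_0\alpha_1\cdots\alpha_k$ and
$$
c=b+\alpha_0\alpha_k,\qquad u=U,\qquad v=u_1,\qquad w=\tau_0\bar U-(-1)^k\bar y .
$$
By Lemma~\ref{chain} and \eqref{aux}, $cu+\bar cv=(s_1+y)-s_1=y\in F^m$. From \eqref{curve} we
get $b\bar y=\bar c\bar y=0$ and
$\alpha_0\alpha_k\bar y=-\tau_0\tau_k\bar u_k=\tau_0\bar s_k$. Therefore
$$
cw=(-1)^k\tau_0\bar s_k-(-1)^k\tau_0\bar s_k=0,\qquad \bar cw=\tau_0\bar s_1\in F^m,
$$
and $v\,\bar c\,w=\pm\tau_0\cdots\tau_k\neq0$.

\smallskip
\emph{The case $q=n-1$.} Consider on $C$ the classes
$$
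\lambda=\beta+\bar\beta,\qquad\mu=\lambda-\bar\alpha,\qquad\xi=\alpha-\bar\alpha+\beta .
$$
By \eqref{curve}, $\xi\alpha=\xi\bar\alpha=\xi\lambda=\tau$ and
$\lambda\alpha=\lambda\bar\alpha=0$. Hence
\begin{equation}\label{orth}
\bar\lambda=\lambda,\qquad\lambda\mu=\lambda\bar\mu=\xi\mu=\xi\bar\mu=0,\qquad
\lambda-\bar\mu=\alpha .
\end{equation}
Let $w'=\bar\alpha_k\bar u_k=\pm\bar\alpha_1\cdots\bar\alpha_k$ and
$w''=\beta_1\bar u_1=\beta_1\cdots\beta_k$, and put
$$
c=b+\lambda_0\alpha_k+\mu_0\beta_1,\qquad u=\xi_0U,\qquad v=\xi_0u_1,\qquad
w=\lambda_0\bar U+(-1)^kw'-w''.
$$
Lemma~\ref{chain}, \eqref{aux} and \eqref{orth} give $cu=\xi_0s_1+\tau_0\alpha_ku_k$ and
$\bar cv=-\xi_0s_1$. So $cu+\bar cv$ has type $(m,1)$. By \eqref{curve}, both $b$ and $\bar b$
annihilate $w'$ and $w''$, and we obtain
$$
\begin{array}{lll}
c\,\lambda_0\bar U=(-1)^k\lambda_0\bar s_k,\qquad & cw'=-\lambda_0\bar s_k,\qquad & cw''=0,\\[4pt]
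\bar c\,\lambda_0\bar U=\lambda_0\bar s_1, & \bar cw'=0, & \bar cw''=\bar\mu_0\bar s_1 .
\end{array}
$$
Thus $cw=0$ and $\bar cw=\alpha_0\bar s_1\in F^m$. Since $\xi\alpha=\tau$, again
$v\,\bar c\,w=\pm\tau_0\cdots\tau_k\neq0$.

\smallskip
Finally, we choose the K\"ahler class $\kappa=\sum_{j=0}^kx_j\,i\tau_j$, with $x_j>0$. Each
monomial of $\kappa^k$ has top degree on all factors but one. So in both cases only the terms
$\pm\tau_j$ of $c$ contribute to $c\,\kappa^k$, which is therefore a multiple of
$\sum_{j=1}^k(-1)^{j-1}x_j^{-1}$. As $k\geq2$, both signs occur, and the $x_j$ can be chosen
so that this sum is zero. Lemmas~\ref{balanced} and~\ref{ring} complete the proof.
\end{proof}

\section{Classification of the Fr\"olicher differentials}\label{classification}

\noindent
The two constructions account for all admissible triples, once we allow products with an
elliptic curve to shift bidegrees, as is also done in \cite{Ch}.

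\begin{theorem}\label{main}
Let $n\geq3$ and $r\geq1$. For integers $p,q$ the following are equivalent:
\begin{enumerate}
\item[{\rm (a)}] $(r,p,q)$ is $n$-admissible;
\item[{\rm (b)}] $d_r^{p,q}\neq0$ on some compact complex manifold of dimension $n$;
\item[{\rm (c)}] $d_r^{p,q}\neq0$ on some compact balanced manifold of dimension $n$.
\end{enumerate}
If $n$ is odd or $r\leq n-2$, the manifold in {\rm (c)} can be taken with holomorphically
trivial canonical bundle.
\end{theorem}

\begin{proof}
Clearly (c) implies (b), and (b) implies (a) by Lemma~\ref{necessary}. Assume (a). If $n$ is
odd, we apply Lemma~\ref{family} and Proposition~\ref{odd}. So let $n\geq4$ be even.

For $r=n-1$ the admissible sources are $(0,n-2)$ and $(0,n-1)$, together with their duals
$(1,n)$ and $(1,n-1)$ under \eqref{serre}. These are covered by Proposition~\ref{extremal}.

Let $r\leq n-2$, and let $X_t$ be the family of Lemma~\ref{family} in dimension $n-1$. The
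product $X_t\times T$ is balanced and has trivial canonical bundle. Its $T$-invariant forms
are a retract, equal to the direct sum of four copies of $A(X_t)$ shifted by the bidegrees in
$\{0,1\}^2$. By Lemma~\ref{criterion} and Proposition~\ref{odd}, it suffices to find an
$(n-1)$-admissible triple $(r,p',q')$ with $(p-p',q-q')\in\{0,1\}^2$.

In dimension $N$, the admissible sources on page $r$ are the integer points of the rectangle
$\mathcal R_N=[0,N-r]\times[r-1,N]$ with some vertices removed. These are $(0,N)$ and
$(N-r,r-1)$ if $r\geq2$, and all four vertices if $r=1$. If $(p,q)$ is a vertex of
$\mathcal R_n$, take for $(p',q')$ the corresponding vertex of $\mathcal R_{n-1}$. Otherwise
there are two choices of $(p',q')\in\mathcal R_{n-1}$ at distance one from each other. Since
$n-1\geq3$ and $r\leq n-2$, no two removed vertices are at distance one. So one of the two
choices is admissible.
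\end{proof}

\begin{corollary}
For $r\geq2$, the least dimension of a compact complex manifold with $d_r\neq0$ is $r+1$, and
it is attained by a balanced manifold. For every $n\geq3$ there is a balanced $n$-fold with
$E_{n-1}\not\cong E_n=E_\infty$.
\end{corollary}

\begin{example}\label{threefold}
For $n=3$ a single manifold suffices. Consider $X_t$ with $t=(t_1,0)$ and $0<|t_1|<1$. The
proof of Proposition~\ref{odd} with $R=\{1\}$ gives $d_2^{0,1}\neq0$ and $d_2^{0,2}\neq0$. The
same proof with $R=\emptyset$ and $P\cup Q=\{2\}$ shows that $d_1^{1,0}$, $d_1^{0,1}$,
$d_1^{1,1}$ and $d_1^{0,2}$ are non-zero. By \eqref{serre}, every $3$-admissible differential
is non-zero on this balanced threefold. By contrast, $d_2^{0,1}$ vanishes for all the
invariant structures classified in \cite{COUV}, as observed in \cite{St2}.
\end{example}

Degeneration at $E_2$ is not an open property, by \cite[Corollary 5.12]{COUV} and \cite{Ma}.
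In odd dimension the page of degeneration can in fact jump from $2$ to its largest possible
value.

\begin{corollary}
For every odd $n\geq3$ there is a holomorphic family over $\Delta$ of balanced $n$-folds with
trivial canonical bundle such that $E_2=E_\infty$ on the central fibre and
$E_{n-1}\not\cong E_\infty$ on all other fibres. Hence degeneration at $E_r$ is not open for
any $r\geq2$.
\end{corollary}

\begin{proof}
Restrict the family of Lemma~\ref{family} to $t=(s,\ldots,s,0)$, $s\in\Delta$. For $s\neq0$,
the proof of Proposition~\ref{odd} with $R=\{1,\ldots,n-2\}$ gives $d_{n-1}^{0,n-2}\neq0$. The
central fibre is a complex-parallelizable solvmanifold, and every such manifold satisfies
$E_2=E_\infty$ by a theorem of Kasuya \cite{Ka}.
\end{proof}

Theorem~\ref{main} treats one differential at a time. We do not know whether
Example~\ref{threefold} extends to higher dimensions.

\begin{question}
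For $n\geq4$, is there a compact balanced $n$-fold on which all $n$-admissible differentials
are non-zero simultaneously?
\end{question}

\section{Strongly Gauduchon metrics and limits of balanced manifolds}\label{limits}

\noindent
Following Popovici \cite{Po2}, a Gauduchon metric $\Omega$ is \emph{$E_r$-sG} if
$\partial\Omega^{n-1}$ represents the zero class in $E_r^{n,n-1}$. For $r=1$ this is the sG
condition. Since $F^{n+1}=0$, the description of $E_r$ in the proof of Lemma~\ref{criterion}
shows that $\partial\Omega^{n-1}$ is $d$-exact for any $E_r$-sG metric.

Torus bundles over del Pezzo surfaces are a familiar source of special Hermitian metrics
\cite{GGP}, and a null-homologous divisor is the classical obstruction to balanced and sG
metrics \cite{Mic,Po1}. We make such a divisor appear in the limit by letting three points of
the plane become collinear.

\begin{theorem}\label{nonclosed}
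For every $n\geq3$ there are holomorphic families $(Y_t)_{t\in\Delta}$ and
$(Z_t)_{t\in\Delta}$ of compact complex $n$-folds such that, in each family, the fibres over
$\Delta\setminus\{0\}$ are balanced and biholomorphic to one another, and:
\begin{enumerate}
\item[{\rm (i)}] $Y_0$ has no $E_r$-sG metric for any $r\geq1$;
\item[{\rm (ii)}] every $Z_t$ is simply connected, and $Z_0$ has no sG metric.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $\mathcal S\to\Delta$ be the blow-up of $\mathbb P^2\times\Delta$ along the disjoint
sections $[1:0:0]$, $[0:1:0]$ and $[1:1:t]$. Denote by $S_t$ its fibres, by $h$ the pull-back
of the class of a line, and by $D_1,D_2,D_3$ the exceptional divisors. Put
$$
\ell=h-D_1-D_2-D_3 .
$$
Let $\ell'=0$ in case (i) and $\ell'=D_1-D_2$ in case (ii). On $S_0$ the class $\ell$ is
represented by a curve $D$, the strict transform of the line through the three points.

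The line bundles $\mathcal O(-\ell)$ and $\mathcal O(-\ell')$ define a principal
$(\C^*)^2$-bundle over $\mathcal S$. The holomorphic homomorphism
$$
(\C^*)^2\longrightarrow T,\qquad(e^{2\pi i\zeta_1},e^{2\pi i\zeta_2})\longmapsto\zeta_1+i\zeta_2,
$$
turns it into a holomorphic principal $T$-bundle. We multiply its total space by
$\mathbb P^{n-3}$ and call the fibres over $\Delta$ of the result $Y_t$ in case (i) and $Z_t$
in case (ii). Given a K\"ahler metric on $S_t$, choose Hermitian metrics with harmonic
curvature on the two line bundles. Their Chern connections induce a connection form $\theta$
of type $(1,0)$ with $d\theta=c=\ell+i\ell'$.

For $t,t'\neq0$, the map $\operatorname{diag}(1,1,t'/t)$ induces an isomorphism
$S_t\to S_{t'}$ that preserves both line bundles. So the corresponding fibres are
biholomorphic. Moreover, $S_t$ is the del Pezzo surface of degree six, and
$\kappa=3h-D_1-D_2-D_3$ is a K\"ahler class with $\kappa\ell=\kappa\ell'=0$. By
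Lemma~\ref{balanced}, these fibres are balanced.

Now let $\Omega$ be any Gauduchon metric on the central fibre, and let $\pi$ be the projection
onto $S_0$. By Stokes' theorem and bidegree,
$$
I:=\int\partial\Omega^{n-1}\wedge\bar\theta=\int d\Omega^{n-1}\wedge\bar\theta
=-\int\Omega^{n-1}\wedge\pi^*(\ell-i\ell').
$$
By the Poincar\'e--Lelong formula, $\pi^*\ell$ differs from the current of integration on
$\pi^{-1}(D)$ by a $\partial\db$-exact current. As $\partial\db\Omega^{n-1}=0$, we get
\begin{equation}\label{nonzero}
\operatorname{Re}I=-\int_{\pi^{-1}(D)}\Omega^{n-1}<0 .
\end{equation}

In case (i) the curvature is real, so $\bar\theta-\theta$ is closed. By bidegree,
$I=\int\partial\Omega^{n-1}\wedge(\bar\theta-\theta)$. If $\Omega$ were $E_r$-sG, then
$\partial\Omega^{n-1}$ would be $d$-exact and $I$ would vanish, contradicting \eqref{nonzero}.

In case (ii) we have $\db\bar\theta=0$, because $c$ has type $(1,1)$. If
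$\partial\Omega^{n-1}$ were $\db$-exact, then again $I=0$, a contradiction. Finally, $S_t$ is
simply connected, so $\pi_1(Z_t)$ is the cokernel of the map
$\pi_2(S_t)=H_2(S_t,\Z)\to\Z^2$ given, up to sign, by $(\ell,\ell')$. This map sends $D_3$ to
$(1,0)$ and $D_2$ to $(1,1)$, so it is onto.
\end{proof}

\begin{remark}
Neither (i) nor (ii) holds for the family of \cite[Theorem 5.9]{COUV}. Its fibres are
nilmanifolds, so they have infinite fundamental group. For an invariant metric on its central
fibre, $\partial\Omega^2$ is a multiple of $\omega^{123\bar1\bar2}$ in the notation of that
paper. This form has zero product with all closed invariant $1$-forms, so it is exact by
Nomizu's theorem and Poincar\'e duality. Since $E_2=E_\infty$ on that fibre, the metric is
$E_2$-sG. Part (i) also shows that in the theorem of \cite{Po2} quoted in the introduction,
the $\partial\db$-hypothesis cannot be replaced by the existence of balanced metrics.
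\end{remark}

\end{document}
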